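\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\hs}[1]{\lVert #1 \rVert_{\mathcal L_2}}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\HS}{\mathcal L_2}
\newcommand{\Elem}{\mathcal E}
\newcommand{\Pred}{\mathcal P}
\newcommand{\Hint}{\mathcal H}
\newcommand{\D}{\mathbb D}
\newcommand{\ind}{\mathbf 1}

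\title{Stochastic integration with respect to\\
cylindrical L\'evy processes by Gaussian averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jakubowski and Riedle proved that every adapted c\`agl\`ad process of
Hilbert-Schmidt operators can be integrated with respect to every cylindrical
L\'evy process, and that the integral is a Hilbert space valued
semi-martingale. We give a short proof of their theorem, without decoupling,
tightness or L\'evy measures. It consists of evaluating Dynkin's formula for
complex exponentials at a Gaussian vector. The zeroth Gaussian moment gives a
maximal inequality, which constructs the integral. Together with the first
moment, it gives the semi-martingale property.
\end{abstract}

\section{Introduction}

A cylindrical L\'evy process $L$ in a Hilbert space $U$ assigns a real valued
L\'evy process $L(\cdot)u$ to each $u\in U$, linearly and continuously, but it
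need not be induced by a process with values in $U$. Applebaum and Riedle
\cite{AR} studied these objects as counterparts with jumps of cylindrical
Brownian motion. Integrating against them is delicate because the separation of
the small jumps of $L(\cdot)u$ from the large ones is not linear in $u$. Thus
$L$ has in general no L\'evy-It\^o decomposition.

If weak second moments are finite, one can still argue as It\^o did; see Riedle
\cite{R}. The general case was settled by Jakubowski and Riedle
\cite[Th.~5.1]{JR}. Their proof combines a tightness theorem for decoupled
tangent sequences, compactness criteria for infinitely divisible laws in Hilbert
spaces, the principle of conditioning, and the characterisation of
semi-martingales as good integrators from Jakubowski, Kwapie\'n, Raynaud de Fitte
and Rosi\'nski \cite{JKRR}. Later, Bod\'o and Riedle \cite{BR} identified the
largest class of predictable integrands, using modular spaces and the decoupling
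inequalities of Kwapie\'n and Woyczy\'nski \cite{KW}. The recent work of Bod\'o,
Cox, Jakubowski and Riedle \cite{BCJR} on evolution equations builds on that
construction. For the canonical $\alpha$-stable process, Kosmala and Riedle
\cite{KR} have a direct tail estimate for the integral, which relies on symmetry
and stability. For general $L$, we know of no earlier proof that avoids
decoupling.

The theorem of Jakubowski and Riedle poses three problems for integrands with
values in the Hilbert-Schmidt operators from $U$ to a Hilbert space $V$:
\begin{enumerate}
\item[(1)] a random operator applied to an increment of $L$ has to be defined as
a $V$-valued random variable;
\item[(2)] the integrals of a convergent sequence of simple integrands have to
converge;
\item[(3)] the limit has to be a $V$-valued semi-martingale.
\end{enumerate}
We solve all three with one identity. Let $\Psi$ be a step process taking
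finitely many values, all of finite rank. Its integral $X$ is a finite sum of
ordinary random variables. If $S$ is the symbol of $L$, then
\begin{equation}\label{eq.dynkin}
 M^v(t):=e^{i\scapro{X(t)}{v}}-\int_0^t e^{i\scapro{X(r)}{v}}\,
 S\big(\Psi(r)^\ast v\big)\,dr
\end{equation}
is a martingale for each $v\in V$, and
$\abs{S(u)}\le\epsilon+c_\epsilon\norm{u}^2$. Now replace $v$ by an independent
standard Gaussian vector $g$ in the finite dimensional space in which $X$ lives.
Averaging over $g$ turns $e^{i\scapro{X}{g}}$ into $e^{-\norm{X}^2/2}$, and it
turns $\norm{\Psi^\ast g}^2$ into the squared Hilbert-Schmidt norm of $\Psi$.
The result is a maximal inequality which does not depend on the dimension
(Section~\ref{se.averaging}). It solves Problems (1) and (2) at once
(Section~\ref{se.increments}). Averaging with the weight $g$ gives
$e^{-\norm{X}^2/2}X$ instead. Both averages remain semi-martingales in the
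limit, and their quotient is $X$. This solves Problem (3)
(Section~\ref{se.integral}).

The ingredients have well known sources. Integrating a quadratic bound on a
characteristic function against a Gaussian measure is the classical route to
the theorems of Sazonov and Minlos; see \cite[Ch.~VI]{VTC}. Gaussian averages
also occur in \cite{JKRR}, which treats a fixed deterministic operator, and they
are applied to single increments in \cite[Le.~4.1, Pro.~5.3]{JR}. Recognising a
semi-martingale in $\R^d$ from martingales such as \eqref{eq.dynkin} is
standard, see \cite[Th.~II.2.42]{JS}, and our stopping argument is that of
Lenglart \cite{Lenglart}. Our contribution is to average the martingale
\eqref{eq.dynkin} of the whole integral, and to recover the integral from two
Gaussian moments. The proof gives convergence uniformly in time and covers all
predictable integrands with square integrable paths. We do not claim these
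extensions as new in view of \cite{BR}, and we do not recover the description of
the largest class of integrands given there.

\section{Preliminaries}\label{se.preliminaries}

Throughout, $T>0$ is fixed, and $U$ and $V$ are real separable Hilbert spaces
with orthonormal bases $(e_k)$ and $(f_k)$. We write $\HS=\HS(U,V)$ for the
Hilbert-Schmidt operators, with $\hs{\phi}^2=\sum_k\norm{\phi e_k}^2$.

Let $(\Omega,\mathcal A,P)$ be a complete probability space. A \emph{cylindrical
random variable} is a linear map $Z\colon U\to L^0_P(\Omega;\R)$ which is
continuous for convergence in probability. A family $(L(t):t\ge0)$ of such maps
is a \emph{cylindrical L\'evy process} if $(L(\cdot)u_1,\dots,L(\cdot)u_n)$ is a
L\'evy process for every finite choice of $u_1,\dots,u_n\in U$. We take
c\`adl\`ag versions of the processes $L(\cdot)u$, and we let $(\F_t)$ be the
filtration they generate, augmented as usual by the null sets. This filtration
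is right-continuous, by the same proof as for a single L\'evy process
\cite[Th.~I.31]{Protter}. Independence of the increments gives
\begin{equation}\label{eq.symbol}
 E\big[e^{i(L(t)-L(s))u}\,\big|\,\F_s\big]=e^{(t-s)S(u)}
 \qquad\text{for }0\le s\le t,\ u\in U,
\end{equation}
where $S\colon U\to\C$ is the \emph{symbol} of $L$. It satisfies $S(0)=0$ and is
continuous. Indeed, if $u_n\to u$ then the characteristic functions
$\beta\mapsto e^{S(\beta u_n)}$ of $L(1)u_n$ converge locally uniformly to that
of $L(1)u$, and hence so do their continuous logarithms \cite[Le.~7.7]{Sato}.
The only other property of $S$ that we need is the familiar quadratic growth of
negative definite functions.

\begin{lemma}\label{le.symbol}
For each $\epsilon>0$ there is a constant $c_\epsilon>0$ such that
\[
 \abs{S(u)}\le\epsilon+c_\epsilon\norm{u}^2\qquad\text{for all }u\in U.
\]
\end{lemma}

\begin{proof}
If $\abs z=1$ then $1-z^2=2(1-z)-(1-z)^2$ and $\abs{1-z}^2=2\Re(1-z)$. Taking
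expectations with $z=e^{iL(t)u}$ yields
$\abs{1-e^{tS(2u)}}\le4\abs{1-e^{tS(u)}}$. Divide by $t$ and let $t\to0$ to
obtain $\abs{S(2u)}\le4\abs{S(u)}$. Choose $\delta>0$ such that
$\abs{S(u)}\le\epsilon$ for $\norm u\le\delta$. If
$2^{m-1}\delta<\norm u\le2^m\delta$ with $m\ge 1$, then
$\abs{S(u)}\le4^m\epsilon\le4\epsilon\delta^{-2}\norm u^2$.
\end{proof}

By $\D(V)$ we denote the adapted c\`adl\`ag $V$-valued processes on $[0,T]$,
identified up to evanescence. This space is complete for uniform convergence in
probability. An element of $\D(V)$ is a \emph{semi-martingale} if it is the sum
of a local martingale and an adapted process of finite variation. Bounded linear
maps clearly preserve this property. We use one further textbook fact:
\begin{enumerate}
\item[(Q)] if $Y$ is a $V$-valued semi-martingale and $R$ is a real valued
semi-martingale with $\inf_{t\le T}R(t)>0$ a.s., then $Y/R$ is a $V$-valued
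semi-martingale.
\end{enumerate}
This is It\^o's formula for $1/R$, followed by integration by parts; see
\cite[\S\S26--27]{Metivier}.

\section{Continuity by Gaussian averaging}\label{se.averaging}

Let $Z$ be a cylindrical random variable. For a finite rank operator
$\phi=\sum_{k=1}^d\scapro{\cdot}{u_k}v_k$ put
$\phi(Z):=\sum_{k=1}^d(Zu_k)v_k$. This random variable is determined by
\begin{equation}\label{eq.radon}
 \scapro{\phi(Z)}{v}=Z(\phi^\ast v)\qquad\text{for all }v\in V.
\end{equation}
If $\Phi=\sum_{l=1}^m\ind_{A_l}\phi_l$ is a random operator with finitely many
such values, put
\begin{equation}\label{eq.finite}
 \Phi(Z):=\sum_{l=1}^m\ind_{A_l}\phi_l(Z).
\end{equation}
We call a process \emph{elementary} if it can be written as
\begin{equation}\label{eq.step}
 \Psi=\sum_{j=1}^N\Phi_j\ind_{(t_j,t_{j+1}]},\qquad 0=t_1<\dots<t_{N+1}=T,
\end{equation}
where the $t_j$ are deterministic and each $\Phi_j$ is $\F_{t_j}$-measurable and
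takes finitely many values, all of finite rank. On the vector space $\Elem$ of
elementary processes, the formula
\begin{equation}\label{eq.integral}
 I(\Psi)(t):=\sum_{j=1}^N\Phi_j\big(L(t\wedge t_{j+1})-L(t\wedge t_j)\big)
\end{equation}
defines a linear map $I\colon\Elem\to\D(V)$. The aim of this section is the
following inequality.

\begin{theorem}\label{th.maximal}
For all $\Psi\in\Elem$ and $\epsilon,\eta>0$ we have
\[
 P\Big(\sup_{t\le T}\norm{I(\Psi)(t)}>1\Big)
 \le3(\epsilon T+2c_\epsilon\eta)
 +P\Big(\int_0^T\hs{\Psi(r)}^2\,dr\ge\eta\Big).
\]
\end{theorem}

Let $(\xi_k)$ be the coordinates on $\Omega':=\R^{\N}$, let $P'$ be the product
of standard normal laws, and write $E'$ for its expectation. We regard
$H:=L^2_{P'}(\Omega';\C)$ as a real separable Hilbert space. For $v\in V$ and
$\phi\in\HS$ set
\[
 \Gamma v:=\sum_k\scapro{v}{f_k}\xi_k,\qquad
 \phi^\ast\Gamma:=\sum_k\Gamma(\phi e_k)\,e_k .
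\]
Then $\Gamma v$ is centred normal with variance $\norm v^2$. By Minkowski's
inequality, $\phi^\ast\Gamma$ is a $U$-valued random variable with
\begin{equation}\label{eq.fourth}
 \big(E'\norm{\phi^\ast\Gamma}^4\big)^{1/2}
 \le\sum_k\big(E'\abs{\Gamma(\phi e_k)}^4\big)^{1/2}=\sqrt3\,\hs{\phi}^2 .
\end{equation}
Define $K\colon V\to H$ and $G\colon V\times\HS\to H$ by
\[
 K(x):=e^{i\Gamma x},\qquad G(x,\phi):=e^{i\Gamma x}S(\phi^\ast\Gamma).
\]
We have $\norm{K(x)}_H=1$ and $\norm{K(x)-K(y)}_H\le\norm{x-y}$.
Lemma~\ref{le.symbol} and \eqref{eq.fourth} give
\begin{equation}\label{eq.G}
 \norm{G(x,\phi)}_H\le\epsilon+2c_\epsilon\hs{\phi}^2
 \qquad\text{for every }\epsilon>0.
\end{equation}
The map $G$ is continuous. Indeed, if $(x_n,\phi_n)\to(x,\phi)$ then
$\phi_n^\ast\Gamma\to\phi^\ast\Gamma$ in $L^4$ by \eqref{eq.fourth}, so
$G(x_n,\phi_n)\to G(x,\phi)$ in $P'$-probability, with uniformly integrable
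squares by Lemma~\ref{le.symbol}. Finally, the Gaussian characteristic function
and its derivative in the direction $v$ give the two moments
\begin{equation}\label{eq.moments}
 E'[K(x)]=e^{-\norm x^2/2},\qquad
 E'[K(x)\,\Gamma v]=i\scapro{x}{v}\,e^{-\norm x^2/2}.
\end{equation}

\begin{lemma}\label{le.dynkin}
If $\Psi\in\Elem$ and $X=I(\Psi)$, then
\begin{equation}\label{eq.M}
 M(t):=K(X(t))-\int_0^tG\big(X(r),\Psi(r)\big)\,dr
\end{equation}
is a bounded c\`adl\`ag martingale in $H$.
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eq.G}. Fix $v\in V$ and
$t_j\le s\le t\le t_{j+1}$, and put $\sigma:=S(\Phi_j^\ast v)$. Applying
\eqref{eq.symbol} on each of the finitely many sets on which $\Phi_j$ is
constant, we obtain
\[
 E\big[e^{i\scapro{X(r)}{v}}\,\big|\,\F_s\big]
 =e^{i\scapro{X(s)}{v}}e^{(r-s)\sigma}\qquad\text{for }r\in[s,t].
\]
Since $e^{(t-s)\sigma}-1=\int_s^t e^{(r-s)\sigma}\sigma\,dr$, the process $M^v$
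in \eqref{eq.dynkin} is a martingale on each interval $[t_j,t_{j+1}]$, and
therefore on $[0,T]$.

Let $v_1,\dots,v_d$ be an orthonormal basis of a subspace $W\subseteq V$ which
contains the ranges of all values of $\Psi$, and let
$g:=\sum_{k=1}^d(\Gamma v_k)v_k$. Then $\Gamma x=\scapro{x}{g}$ for $x\in W$,
and so $\phi^\ast\Gamma=\phi^\ast g$ whenever $\phi$ has its range in $W$. As
$X$ takes values in $W$, the element $M(t)$ of $H$ is the function
$\omega'\mapsto M^{g(\omega')}(t)$. By Lemma~\ref{le.symbol},
$\abs{M^v(t)}\le C(1+\norm v^2)$ for a constant $C$. Fubini's theorem now gives
$E[\ind_A(M(t)-M(s))]=0$ in $H$ for all $0\le s\le t\le T$ and $A\in\F_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.maximal}]
Put $X:=I(\Psi)$ and
\[
 \tau:=\inf\Big\{t\le T:\ \norm{X(t)}>1\ \text{ or }\
 \int_0^t\hs{\Psi(r)}^2\,dr\ge\eta\Big\}\wedge T.
\]
By Lemma~\ref{le.dynkin}, $\Re E'[M(t)]$ is a bounded real valued martingale
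starting from $1$. Optional stopping, \eqref{eq.moments} and \eqref{eq.G} yield
\[
 E\Big[1-e^{-\norm{X(\tau)}^2/2}\Big]
 \le E\int_0^\tau\norm{G(X(r),\Psi(r))}_H\,dr
 \le\epsilon T+2c_\epsilon\eta .
\]
If $\sup_{t\le T}\norm{X(t)}>1$ and $\int_0^T\hs{\Psi(r)}^2\,dr<\eta$, then
$\norm{X(\tau)}\ge1$ by right-continuity. Since $1-e^{-1/2}>1/3$, Markov's
inequality finishes the proof.
\end{proof}

\section{Extension and radonification of the increments}\label{se.increments}

Let $\Pred$ be the space of predictable $\HS$-valued processes $\Psi$ with
$\int_0^T\hs{\Psi(r)}^2\,dr<\infty$ a.s., identified if they agree
$P\otimes dr$-almost everywhere. We give $\Pred$ the metrisable vector topology
in which $\Psi_n\to\Psi$ means that
\[
 \int_0^T\hs{\Psi_n(r)-\Psi(r)}^2\,dr\to0\quad\text{in probability.}
\]

\begin{proposition}\label{pro.extension}
The space $\Elem$ is dense in $\Pred$, and $I$ has a unique continuous linear
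extension $I\colon\Pred\to\D(V)$.
\end{proposition}

\begin{proof}
Each $\Psi\in\Pred$ is the limit of the bounded processes
$\Psi\ind_{\{\hs{\Psi}\le n\}}$. A bounded predictable process is a limit of
elementary ones in $L^2(P\otimes dr;\HS)$, because the rectangles
$A\times(s,t]$ with $A\in\F_s$ form a semi-ring generating the predictable
$\sigma$-algebra on $\Omega\times(0,T]$, and the finite rank operators are dense
in $\HS$. This proves density.

Suppose that $\Psi_n\in\Elem$ and $\Psi_n\to0$. For $\delta>0$,
Theorem~\ref{th.maximal} applied to $\Psi_n/\delta$ gives
\[
 \limsup_{n\to\infty}P\Big(\sup_{t\le T}\norm{I(\Psi_n)(t)}>\delta\Big)
 \le3(\epsilon T+2c_\epsilon\eta).
\]
Let first $\eta\to0$ and then $\epsilon\to0$. Thus the linear map $I$ is
continuous on $\Elem$, and it extends because $\D(V)$ is complete.
\end{proof}

We next check that this extension agrees with the integral of simple processes
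in \cite{JR}. There, for an increment $Z$ of $L$ after time $a$ and an
$\F_a$-measurable $\Phi\colon\Omega\to\HS$, the \emph{radonified increment}
$\Phi(Z)$ is defined in three steps: by \eqref{eq.radon} if $\Phi$ is
deterministic, by \eqref{eq.finite} if $\Phi$ takes finitely many values, and in
general as the limit in probability of $\Phi_n(Z)$, where the $\Phi_n$ are
$\F_a$-measurable, take finitely many values and converge a.s.\ to $\Phi$. We do
not need to assume that these objects exist.

\begin{lemma}\label{le.increments}
Let $0\le a\le b\le T$, let $t\in[0,T]$ and put
$Z:=L(t\wedge b)-L(t\wedge a)$. For every $\F_a$-measurable
$\Phi\colon\Omega\to\HS$, the radonified increment $\Phi(Z)$ is well defined and
equals $I(\Phi\ind_{(a,b]})(t)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{pro.extension}, the map
$J(\Phi):=I(\Phi\ind_{(a,b]})(t)$ is linear and continuous for convergence in
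probability. Let $A\in\F_a$, and let $\phi\in\HS$ be the limit of finite rank
operators $\phi_n$. Then, with limits in probability,
\[
 \scapro{J(\ind_A\phi)}{v}=\lim_{n\to\infty}\ind_AZ(\phi_n^\ast v)
 =\ind_AZ(\phi^\ast v)\qquad\text{for all }v\in V.
\]
Hence $\phi(Z):=J(\phi)$ satisfies \eqref{eq.radon}, and
$J(\ind_A\phi)=\ind_A\phi(Z)$. Linearity of $J$ gives the second step of the
definition, and continuity of $J$ gives the third.
\end{proof}

\section{The stochastic integral}\label{se.integral}

Following \cite{JR}, let $\Hint(U,V)$ be the space of adapted $\HS$-valued
processes on $[0,T]$ with c\`agl\`ad paths. Let $\Hint_0(U,V)$ be the subspace
of \emph{simple} processes, which on $(0,T]$ have the form \eqref{eq.step} with
arbitrary $\F_{t_j}$-measurable $\Phi_j\colon\Omega\to\HS$. The integral of a
simple process is defined in \cite{JR} by \eqref{eq.integral}, so by
Lemma~\ref{le.increments} it coincides with ours. Paths are compared in the
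Skorokhod metric
\[
 d_J(\psi_1,\psi_2):=\inf_\lambda\Big(
 \sup_{t\le T}\hs{\psi_1(t)-\psi_2(\lambda(t))}\vee
 \sup_{t\le T}\abs{t-\lambda(t)}\Big),
\]
where $\lambda$ runs through the increasing homeomorphisms of $[0,T]$. The
following is \cite[Th.~5.1]{JR}, with convergence at each fixed time
strengthened to uniform convergence.

\begin{theorem}\label{th.main}
For each $\Psi\in\Hint(U,V)$ there is an adapted $V$-valued semi-martingale
$I(\Psi)$ with c\`adl\`ag paths such that
\[
 \sup_{t\le T}\norm{I(\Psi_n)(t)-I(\Psi)(t)}\to0\quad\text{in probability}
\]
whenever $\Psi_n\in\Hint_0(U,V)$ and $d_J(\Psi_n,\Psi)\to0$ in probability. In
particular, the limit is the same, up to evanescence, for all such sequences.
\end{theorem}

The one substantial point still open is the semi-martingale property.

\begin{proposition}\label{pro.semi}
For every $\Psi\in\Pred$, the process $X:=I(\Psi)$ is a semi-martingale.
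\end{proposition}

\begin{proof}
We first carry Lemma~\ref{le.dynkin} over to $\Psi$. Choose $\Psi_n\in\Elem$
with $\Psi_n\to\Psi$ in $\Pred$, and put $X_n:=I(\Psi_n)$. By
Proposition~\ref{pro.extension} and the Borel-Cantelli lemma we may assume,
after passing to a subsequence, that almost surely
\[
 \sup_{t\le T}\norm{X_n(t)-X(t)}\to0\qquad\text{and}\qquad
 \int_0^T\sum_n\hs{\Psi_n(r)-\Psi(r)}^2\,dr<\infty .
\]
Then, almost surely, $\Psi_n(r)\to\Psi(r)$ for almost every $r$, and the
predictable process
\[
 h(r):=1+2c_1\sup_n\hs{\Psi_n(r)}^2
\]
is integrable over $[0,T]$. By \eqref{eq.G} with $\epsilon=1$, it dominates
$\norm{G(X_n(r),\Psi_n(r))}_H$ for all $n$. Define $M_n$ and $M$ by
\eqref{eq.M} for $\Psi_n$ and $\Psi$, respectively. As $K$ is Lipschitz and $G$
is continuous, dominated convergence shows that $M_n\to M$ uniformly on $[0,T]$,
almost surely. For
\[
 \tau_k:=\inf\Big\{t\le T:\ \int_0^th(r)\,dr\ge k\Big\}\wedge T,
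\]
the stopped martingales $M_n(\cdot\wedge\tau_k)$ are bounded by $1+k$, so their
limit $M(\cdot\wedge\tau_k)$ is a martingale. Almost surely $\tau_k=T$ for large
$k$. Thus $M$ is a local martingale, and \eqref{eq.M} shows that $K(X)$ is a
semi-martingale in $H$.

Now define bounded linear maps $B_0\colon H\to\R$ and $B_1\colon H\to V$ by
\[
 B_0F:=\Re E'[F],\qquad
 \scapro{B_1F}{v}:=\Im E'[F\,\Gamma v]\quad\text{for }v\in V.
\]
The second is well defined because
$\abs{E'[F\,\Gamma v]}\le\norm F_H\norm v$. By \eqref{eq.moments}, the
semi-martingales $R:=B_0K(X)$ and $Y:=B_1K(X)$ are
\[
 R=e^{-\norm X^2/2},\qquad Y=e^{-\norm X^2/2}X .
\]
The paths of $X$ are bounded, so $\inf_{t\le T}R(t)>0$. By (Q), $X=Y/R$ is a
semi-martingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
An adapted c\`agl\`ad process is predictable and has bounded paths. Hence
$\Psi\in\Pred$, and $I(\Psi)$ is an adapted c\`adl\`ag semi-martingale by
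Propositions~\ref{pro.extension} and~\ref{pro.semi}. Its definition does not
involve the sequence $(\Psi_n)$.

If c\`agl\`ad functions satisfy $d_J(\psi_n,\psi)\to0$, then the $\psi_n$ are
uniformly bounded and converge to $\psi$ at each continuity point of $\psi$,
that is, outside a countable set. Therefore
$\int_0^T\hs{\psi_n(r)-\psi(r)}^2\,dr\to0$. Passing to almost surely convergent
subsequences, we see that $d_J(\Psi_n,\Psi)\to0$ in probability implies
$\Psi_n\to\Psi$ in $\Pred$. Proposition~\ref{pro.extension} then gives
$I(\Psi_n)\to I(\Psi)$ in $\D(V)$.
\end{proof}

\end{document}
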